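\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\def\la{\lambda}
\def\La{\Lambda}
\def\W{\Omega}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cZ{\mathcal{Z}}
\newcommand{\pint}[1]{\langle #1 \rangle}

\begin{document}

\title{\textbf{Gabor orthonormal bases and two intervals:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\W=[0,\alpha)\cup[\alpha+\beta,1+\beta)$, with $0<\alpha\le1/2$ and
$\beta>0$. Agora, Antezana and Kolountzakis characterized the Gabor orthonormal
bases with window $\chi_\W$ by a tiling condition in the time-frequency plane,
provided that $\alpha<1/2$ or $\beta\ge1/2$. We give a short, self-contained proof
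of their theorem and of their description of the time-frequency shifts. It avoids
an intermediate statement of theirs which fails for some values of the parameters.
A separate counting argument settles the case $\alpha=1/2$, $\beta<1/2$, which
they left open.

\medskip

\noindent\textbf{Keywords:} Gabor bases; Tilings; Packings; Spectral sets\\
\textbf{AMS Mathematics Subject Classification:} 42C15, 52C22
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Gabor orthonormal bases of $L^2(\R)$ whose window is the
characteristic function of a set of measure one made of two intervals. After a
translation and a reflection the set is
\begin{equation}\label{W}
\W=I\cup J,\qquad I=[0,\alpha),\quad J=[\alpha+\beta,1+\beta),
\end{equation}
where $0<\alpha\le1/2$ and $\beta>0$. The set $\La\subseteq\R^2$ of time-frequency
shifts is arbitrary. Results for much more general windows are known when $\La$ is
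a product \cite{DL} or a lattice \cite{Li}, but they do not apply here.

\medskip

Gabardo, Lai and Wang \cite{GLW} treated the case of one interval, and Agora,
Antezana and Kolountzakis \cite{AAK} that of two. The main result of \cite{AAK},
Theorem \ref{main} below, says that if $\alpha<1/2$ or $\beta\ge1/2$, then an
orthonormal Gabor system with window $\chi_\W$ is complete exactly when an explicit
set $D$ of area one tiles the plane with $\La$. From it they deduce that a basis
exists only if $\W$ tiles the line, and they describe $\La$. We know of no other
proof of these results.

\medskip

The plan in \cite{AAK} is to show, for all these parameters, that orthogonality
forces the translates $D+\la$ to be disjoint. This is the laborious part of their
proof, and the zero-free region on which it rests is not always free of zeros
(Remark \ref{gap}). We keep the method of packing regions, but we use $D$ only
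when the gap of $\W$ is at least as long as $J$, that is, when
$\beta\ge1-\alpha$. There the disjointness is easy. When the gap is shorter and
$\alpha<1/2$, a plain rectangle of area \emph{larger} than one packs with $\La$,
so there is no basis at all. The whole proof then consists of one integral
identity (Lemma \ref{transfer}) and one lemma on the first zeros of the Gabor
transform (Lemma \ref{zeros}).

\medskip

The description of $\La$ (Theorem \ref{structure}) follows by comparing nearby
horizontal slices of the tiling. One argument covers both $\alpha<1/2$ and
$\alpha=1/2$, and it needs neither the spectral pairs nor the classification of
square tilings used in \cite{AAK}. The last subsection, on which nothing else
depends, shows that there is no basis in the remaining case (Theorem \ref{open}).

\medskip

Several ingredients are not ours. Lemma \ref{transfer} is the packing principle
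of \cite[Section 2]{GLW}, which goes back to \cite{LRW,K}. The set $D$ and the
computations in parts (a) and (b) of Lemma \ref{zeros} come from \cite{AAK}, as
does the idea of looking at an imaginary part in (c). The tilings of the line by
$\W$ and the spectra of $\W$ were determined by {\L}aba \cite{La}. We include
proofs of all that we use.

\section{Preliminaries}

\subsection{Short time Fourier transform}

For $g\in L^2(\R)$ and $\la=(t,\nu)\in\R^2$ write
$g_\la(x)=g(x-t)e^{2\pi i\nu x}$. The \textbf{short time Fourier transform}, or
Gabor transform, of $f$ is $V_gf(\la)=\pint{f,g_\la}$, and $\cZ(V_gg)$ denotes the
zero set of $V_gg$. The map $f\mapsto f_w$ is unitary, $w\mapsto f_w$ is continuous
in $L^2$, and $(f_w)_z$ is a unimodular multiple of $f_{w+z}$. Hence
\begin{equation}\label{shift}
|V_gf(w+\la)|=|\pint{f_{-w},g_\la}|.
\end{equation}
In particular, if $\|g\|_2=1$, then $\{g_\la\}_{\la\in\La}$ is orthonormal if and
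only if $\La-\La\subseteq\cZ(V_gg)\cup\{0\}$. Plancherel's theorem in $\nu$,
followed by integration in $t$, gives
\begin{equation}\label{moyal}
\int_{\R^2}|V_gf|^2=\|f\|_2^2\,\|g\|_2^2 .
\end{equation}
When $g=\chi_\W$, for $\la=(t,\nu)$ and $\la'=(t',\nu')$ we have
\begin{equation}\label{inner}
|\pint{g_\la,g_{\la'}}|=\big|\widehat\chi_{\W\cap(\W+|t-t'|)}(|\nu-\nu'|)\big|,
\end{equation}
where $\widehat f(\nu)=\int f(x)e^{-2\pi i\nu x}\,dx$.

\subsection{Tilings}

We call $A+\La$ a \textbf{packing} if $\sum_{\la\in\La}\chi_A(z-\la)\le1$ almost
everywhere, and a \textbf{tiling} if equality holds almost everywhere. Our tiles
are finite unions of intervals $[a,b)$ or of rectangles $[a,b)\times[c,d)$. Their
tilings are exact partitions, because the sum is locally finite, and so it is
constant on a small box with any given lower left corner.

\section{Completeness and packings}

\begin{lem}\label{transfer}
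Let $\{g_\la\}_{\la\in\La}$ be orthonormal, let $\varphi\ge0$ be measurable on
$\R^2$, and put $\Phi(z)=\sum_{\la\in\La}\varphi(z-\la)$.
\begin{itemize}
\item[(a)] If the system is complete and $\Phi\le1$ a.e., then $\int\varphi\le1$.
If moreover $\int\varphi=1$, then $\Phi=1$ a.e.
\item[(b)] If $\Phi=1$ a.e.\ and $\int\varphi=1$, then the system is complete.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto the closed span of the system, and let
$\|f\|_2=1$. By \eqref{shift}, $\|Pf_{-w}\|_2^2=\sum_\la|V_gf(w+\la)|^2$. Therefore
\begin{equation}\label{identity}
\int_{\R^2}\varphi(w)\,\|Pf_{-w}\|_2^2\,dw=\int_{\R^2}\Phi(z)\,|V_gf(z)|^2\,dz .
\end{equation}

(a) The left side is $\int\varphi$, and by \eqref{moyal} the right side is at most
$1$. Equality forces $\Phi=1$ a.e.\ on the open set $\{V_gf\ne0\}$. For $f=g_z$
this set contains the arbitrary point $z$.

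(b) The right side is $1$, so $\|Pf_{-w}\|_2=1$ for almost every $w$ with
$\varphi(w)>0$. Fix $w_0$ in the essential support of $\varphi$. By continuity
$\|Pf_{-w_0}\|_2=1$ for every unit vector $f$, and so $P$ is the identity.
\end{proof}

\section{Gabor bases for two intervals}

From now on $g=\chi_\W$, with $\W$ as in \eqref{W}. We state the results first and
prove them in the subsections. Put $L=1+\beta$, $N=1+2\beta$, and
$$
D=\W\times B,\qquad
B=\begin{cases}
[0,1)&\text{if }\alpha<1/2,\\[1mm]
\big\{(u+\lfloor u\rfloor)/N:\ 0\le u<N\big\}&\text{if }\alpha=1/2.
\end{cases}
$$
In the second case $NB$ consists of the intervals $[0,1),[2,3),[4,5),\dots$, cut
off when their total length reaches $N$. Thus $D$ is the region of
\cite[Theorems 4.1 and 4.2]{AAK}. In both cases $|D|=1$ and
$0=\min B<\sup B<2$.

\begin{teo}[{\cite[Theorem 4.3]{AAK}}]\label{main}
Suppose that $\alpha<1/2$, or that $\alpha=1/2$ and $\beta\ge1/2$. Then
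$\{g_\la\}_{\la\in\La}$ is an orthonormal basis of $L^2(\R)$ if and only if
\begin{itemize}
\item[(i)] $\La-\La\subseteq\cZ(V_gg)\cup\{0\}$, and
\item[(ii)] $D+\La$ is a tiling of $\R^2$.
\end{itemize}
\end{teo}

The next statement contains \cite[Theorems 4.6--4.8]{AAK}.

\begin{teo}\label{structure}
Under the same hypothesis, $g$ generates a Gabor orthonormal basis if and only if
$\W$ tiles the line. More precisely, $\{g_\la\}_{\la\in\La}$ is an orthonormal
basis if and only if one of the following holds, for some real numbers $c$ and
$a_k$:
\begin{itemize}
\item[(i)] $\alpha<1/2$, $\beta\in\N$, and
$\La=\bigcup_{k\in\Z}\{c+k\}\times(a_k+\Z)$;
\item[(ii)] $\alpha=1/2$, $\beta\in\frac12\N$, and
$$
\La=\bigcup_{k\in K}\{c+k/2\}\times\big(a_k+\{0,p_k/N\}+2\Z\big),
$$
where the $p_k$ are odd integers and $\Z$ is the disjoint union of $K$ and $K+N$.
\end{itemize}
\end{teo}

The remaining parameters are covered by the following result.

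\begin{teo}\label{open}
If $\alpha=1/2$ and $\beta<1/2$, then $g$ generates no Gabor orthonormal basis.
Consequently, Theorems \ref{main} and \ref{structure} hold for every set
\eqref{W}.
\end{teo}

\begin{rem}\label{gap}
The proof of Theorem \ref{main} in \cite{AAK} rests on Theorem 4.1 there, which
asserts that $D^\circ-D^\circ$ contains no zero of $V_gg$ whenever $\alpha<1/2$.
(We refer throughout to the arXiv version.) Take $\alpha=1/8$ and $\beta=1/2$.
Then
$$
\W\cap(\W+\tfrac34)=[\tfrac34,\tfrac78)\cup[\tfrac{11}8,\tfrac32)
$$
consists of an interval and its translate by $5/8$. So $V_gg$ vanishes at
$(3/4,4/5)$, which belongs to $D^\circ-D^\circ$. We do not use that assertion.
\end{rem}

\subsection{The first zeros of the Gabor transform}

For $t\ge0$ the set $E=\W\cap(\W+t)$ is the union of three possibly empty
intervals,
$$
E_1=I\cap(I+t),\qquad E_2=J\cap(I+t),\qquad E_3=J\cap(J+t).
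$$
Let $\ell_j$ be their lengths and $m_j$ their midpoints. Then
$\ell_1=(\alpha-t)_+$, $\ell_3=(1-\alpha-t)_+$ and $\ell_2\le\alpha$, and
$\ell_2>0$ exactly when $\beta<t<L$. Also
\begin{equation}\label{FT}
\pi\nu\,\widehat\chi_E(\nu)=\sum_{j=1}^3\sin(\pi\nu\ell_j)\,e^{-2\pi i\nu m_j}.
\end{equation}

\begin{lem}\label{zeros}
Let $t,\nu\ge0$, and suppose that $E\ne\varnothing$ and $\widehat\chi_E(\nu)=0$.
\begin{itemize}
\item[(a)] If $t\ge1-\alpha$, then $\nu\ge2$.
\item[(b)] Let $t<1-\alpha$ and $t\le\beta$. If $\alpha<1/2$, then $\nu\ge1$.
If $\alpha=1/2$, then $\nu\ge2$ or $N\nu$ is an odd integer.
\item[(c)] If $\beta<t<1-\alpha$ and $\alpha<1/2$, then $\nu\ge1/M$, where
$M=L-\min\{\alpha,\beta\}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\widehat\chi_E(0)=|E|$, we have $\nu>0$.

(a) Here $E=E_2$ is one interval, of length at most $1/2$.

(b) Here $\ell_2=0$. If $\alpha<1/2$, then $\ell_1<\ell_3$ and
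$\ell_1+\ell_3\le1$. For $\nu<1$ this gives
$0\le\sin(\pi\nu\ell_1)<\sin(\pi\nu\ell_3)$, so the two terms of \eqref{FT} cannot
cancel. If $\alpha=1/2$, then $0<\ell_1=\ell_3\le1/2$ and $m_3-m_1=N/2$, so
\eqref{FT} has modulus $2|\sin(\pi\nu\ell_1)\cos(\pi N\nu/2)|$.

(c) Now $E_3$ begins at distance $\beta$ to the right of $E_2$, while $E_1$ is
either empty or ends at distance $\beta$ to the left of $E_2$. With
$r=\beta+\ell_2/2$ we therefore have
$$
E-m_2=[-r-\ell_1,-r)\cup[-\ell_2/2,\ell_2/2)\cup[r,r+\ell_3).
$$
The integral of $\sin(2\pi\nu x)$ over this set vanishes. As the sine is odd, this
means that
$$
0=\int_{r+\ell_1}^{r+\ell_3}\sin(2\pi\nu x)\,dx
=\frac{\sin\big(\pi\nu(\ell_3-\ell_1)\big)\,\sin\big(\pi\nu(|E|+2\beta)\big)}{\pi\nu}.
$$
Since $0<\ell_3-\ell_1<|E|+2\beta$, it follows that $\nu(|E|+2\beta)\ge1$.
Finally, $E$ misses the part $[0,\min\{\alpha,\beta\})$ of $I$ and the part
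$[t+\alpha,t+\alpha+\beta)$ of $J$. Hence $|E|\le1-\min\{\alpha,\beta\}-\beta$,
that is, $|E|+2\beta\le M$.
\end{proof}

\subsection{The cases $\beta\ge1-\alpha$ and $\beta<1-\alpha$}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) is orthonormality, so we may assume it. If (ii) holds, the system is
complete by Lemma \ref{transfer}(b) with $\varphi=\chi_D$. Conversely, suppose
that the system is complete.

\medskip

\textbf{Case $\beta\ge1-\alpha$.} If $D+(t,\nu)$ meets $D+(t',\nu')$, then
$\W+t$ meets $\W+t'$ and $\nu-\nu'\in B-B$. For $\alpha<1/2$ this gives
$|\nu-\nu'|<1$. For $\alpha=1/2$ it gives $|\nu-\nu'|<2$, and $N(\nu-\nu')$ is not
an odd integer, because all points of $NB$ have even integer part. The range of
$t$ in Lemma \ref{zeros}(c) is empty, so by (a), (b) and \eqref{inner} the two
functions are not orthogonal. Hence $D+\La$ is a packing. Since $|D|=1$, it is a
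tiling by Lemma \ref{transfer}(a).

\medskip

\textbf{Case $\beta<1-\alpha$.} By hypothesis $\alpha<1/2$. Now
$E\ne\varnothing$ for every $t\in[0,L)$, and $1\le M<L$. By Lemma \ref{zeros},
$V_gg$ has no zero with $|t|<L$ and $|\nu|<1/M$. So the rectangle
$[0,L)\times[0,1/M)$ packs with $\La$. Its area is $L/M>1$, contrary to Lemma
\ref{transfer}(a). This case does not occur.
\end{proof}

\subsection{The structure of $\La$}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\{g_\la\}_{\la\in\La}$ be an orthonormal basis. We have just seen that
$\beta\ge1-\alpha$ and that $D+\La$ is a tiling. For each $\xi\in\R$, the slice at
height $\xi$ is a tiling $\W+T_\xi$ of the line, where
$$
T_\xi=\{t:\ (t,\nu)\in\La\text{ and }\xi\in B+\nu\text{ for some }\nu\}.
$$
Let $|\xi-\xi'|<2-\sup B$, $t\in T_\xi$ and $t'\in T_{\xi'}$. The corresponding
frequencies differ by less than $2$. If $I+t$ met $J+t'$, we would have
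$t-t'>\beta\ge1-\alpha$, contrary to Lemma \ref{zeros}(a). Hence
$I+T_\xi\subseteq I+T_{\xi'}$, and by symmetry these sets are equal. This common
set contains no half-line, since otherwise it would meet $J+T_\xi$. So its
components are bounded, and each can be cut into translates of $I$ in only one
way. Thus $T_\xi=T_{\xi'}$, and $T=T_\xi$ does not depend on $\xi$. It follows that
$$
\La=\bigcup_{t\in T}\{t\}\times S_t,\qquad
\text{where $\W+T$ and all the $B+S_t$ are tilings of $\R$.}
$$

It remains to list these tilings of the line. For $\W+T$ we repeat the argument of
\cite[Proposition 2.1]{La}. Let $\alpha<1/2$. Two copies of $I$ cannot be
adjacent, as the matching copies of $J$ would overlap. Nor can two copies of $J$:
the matching copies of $I$ would enclose a hole of length $1-2\alpha<|J|$, which
only copies of $I$ could fill. So the copies alternate, whence $T=c+\Z$ and
$\beta\in\N$. Since $B=[0,1)$, each $S_t$ is a coset of $\Z$. This is (i).

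Let $\alpha=1/2$. All the pieces have length $1/2$, so $N$ is an integer and
$T=c+K/2$, with $K$ as in (ii). Now $NB=\{0,2,\dots,2N-2\}+[0,1)$, so a translate
of $NS_t$ lies in $\Z$ and tiles $\Z$ with $\{0,2,\dots,2N-2\}$. Its even elements
then form one coset of $2N\Z$, and so do its odd elements. This is (ii).

Conversely, for the sets in (i) and (ii), $D+\La$ is a tiling, and functions with
different time shifts have disjoint supports. Those with the same time shift are
orthogonal as well. Indeed, in (i) the set $\W$ tiles with $\Z$, so
$\widehat\chi_\W$ vanishes on $\Z\setminus\{0\}$, and in (ii)
$$
|\pi\nu\,\widehat\chi_\W(\nu)|=2\,|\sin(\pi\nu/2)\cos(\pi N\nu/2)|.
$$
By Theorem \ref{main} the system is an orthonormal basis.

Finally, we have shown that if $\W$ tiles the line, then $\alpha$ and $\beta$ are
as in (i) or (ii). A basis then exists; in (ii) take $K=\{0,\dots,N-1\}+2N\Z$.
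\end{proof}

\subsection{The case $\alpha=1/2$ and $\beta<1/2$}

Here we apply Lemma \ref{transfer} to a weighted sum of two rectangles.

\begin{proof}[Proof of Theorem \ref{open}]
Let $\{g_\la\}_{\la\in\La}$ be orthonormal. Consider two distinct points of $\La$
whose times differ by $t\ge0$ and whose frequencies differ by $\nu\in[0,2)$. By
Lemma \ref{zeros}(a), either $t\ge L$ or $t<1/2$. In the latter case $\nu>0$,
$m_3-m_1=N/2$, and $E_2$ is empty or centred halfway between $m_1$ and $m_3$. So
\eqref{FT} gives
$$
2\cos(\pi N\nu/2)\,\sin\big(\pi\nu(\tfrac12-t)\big)+\sin\big(\pi\nu(t-\beta)_+\big)=0 .
$$
The arguments of the two sines are nonnegative, the first is positive, and their
sum is less than $\pi$. Therefore
\begin{align}
&\cos(\pi N\nu/2)\le0,\quad\text{with equality if and only if }t\le\beta;\label{A}\\
&\text{if }\cos(\pi N\nu/2)\le-\tfrac12,\text{ then }t-\beta\ge\tfrac12-t,
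\text{ that is, }t\ge N/4.\label{B}
\end{align}

Fix $X>0$ and $z\in\R^2$, and let $F$ be the set of $\la\in\La$ with
$z-\la\in[0,X)\times[0,2)$. Since $L>1$, the set $F$ splits into clusters: times
differ by less than $1/2$ within a cluster, and by at least $L$ between clusters.
We claim that if a cluster has $n$ points, and its times span an interval of
length $s$, then
\begin{equation}\label{spread}
s\ge(n-2)N/4 .
\end{equation}
This is trivial for $n\le2$. Attach to each point $(t,\nu)$ of the cluster the
unit vector $e^{i\pi N\nu/2}$. By \eqref{A}, any two of these vectors make an
angle of at least $\pi/2$, so $n\le4$. If $n=3$, two of them make an angle of at
least $2\pi/3$, and \eqref{B} gives \eqref{spread}. If $n=4$, the vectors form a
square. Take a point of the cluster with least time. By \eqref{A}, the two points
whose vectors are perpendicular to its vector lie within time $\beta$ of it, and
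hence within time $\beta$ of each other. But their vectors are opposite, which
contradicts \eqref{A}. The claim is proved.

Extend the time span of each cluster by $L$ to the right. The resulting half-open
intervals are disjoint and lie in an interval of length $X+L$. By \eqref{spread}
their lengths satisfy $s+L\ge\frac12+\frac N4n$. Hence
$$
\tfrac12\,\#\{\text{clusters}\}+\tfrac N4\,\#F\le X+L .
$$
By \eqref{A}, the frequencies in a cluster are at least $1/N$ apart, so each
cluster has at most one point with $z-\la\in[0,X)\times[0,1/N)$. Thus
$$
\varphi=\frac1{X+L}\Big(\frac12\,\chi_{[0,X)\times[0,1/N)}
+\frac N4\,\chi_{[0,X)\times[0,2)}\Big)
$$
satisfies $\sum_{\la}\varphi(z-\la)\le1$ for every $z$. On the other hand, since
$N>1$,
$$
\int\varphi=\frac X{X+L}\cdot\frac12\Big(N+\frac1N\Big)>1
$$
for large $X$. By Lemma \ref{transfer}(a) the system is not complete.

For the last assertion, conditions (i) and (ii) of Theorem \ref{main} cannot both
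hold, by Lemma \ref{transfer}(b). Also $\W$ does not tile the line, because its
gap is shorter than both of its intervals.
\end{proof}

\begin{thebibliography}{GLW}

\bibitem[AAK]{AAK} E. Agora, J. Antezana and M. N. Kolountzakis,
\emph{Tiling functions and Gabor orthonormal basis},
Appl. Comput. Harmon. Anal. 48 (2020), 96--122; arXiv:1704.02831.

\bibitem[DL]{DL} D. E. Dutkay and C.-K. Lai,
\emph{Uniformity of measures with Fourier frames},
Adv. Math. 252 (2014), 684--707.

\bibitem[GLW]{GLW} J.-P. Gabardo, C.-K. Lai and Y. Wang,
\emph{Gabor orthonormal bases generated by the unit cubes},
J. Funct. Anal. 269 (2015), 1515--1538.

\bibitem[K]{K} M. N. Kolountzakis,
\emph{Packing, tiling, orthogonality and completeness},
Bull. London Math. Soc. 32 (2000), 589--599.

\bibitem[{\L}a]{La} I. {\L}aba,
\emph{Fuglede's conjecture for a union of two intervals},
Proc. Amer. Math. Soc. 129 (2001), 2965--2972.

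\bibitem[LRW]{LRW} J. C. Lagarias, J. A. Reeds and Y. Wang,
\emph{Orthonormal bases of exponentials for the $n$-cube},
Duke Math. J. 103 (2000), 25--37.

\bibitem[Li]{Li} L. Liehr,
\emph{Compactly supported Gabor orthonormal bases},
arXiv:2605.29984 (2026).

\end{thebibliography}

\end{document}
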